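\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\hq}{/\!/}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pt}{pt}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
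\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title[Equivariant diffeomorphism groups in dimension four]{Equivariant diffeomorphism groups and a Torelli theorem for circle actions on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much does equivariant cohomology know about an equivariant diffeomorphism? For simply connected four-dimensional Hamiltonian $S^1$-manifolds we show that it knows the isotopy class. Hence the equivariant mapping class group is the automorphism group of the equivariant cohomology algebra. This follows from a more general result. For every smooth circle action on a closed, simply connected four-manifold, we identify the homotopy type of the group of cohomologically trivial equivariant diffeomorphisms, modulo the circle, with that of a group of diffeomorphisms of the three-sphere. The Torelli theorem fails for general smooth actions, for fixed surfaces of genus at least two, and for symplectic isotopy.
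\end{abstract}

\maketitle

\section{Introduction}

Once an invariant is known to classify a family of manifolds, two questions about maps remain. Is every isomorphism of invariants induced by a diffeomorphism? If so, how many diffeomorphisms induce it? In dimension four the second question is notoriously difficult. A diffeomorphism of a simply connected four-manifold can be homotopic to the identity without being isotopic to it \cite{Ru}, and even $\Diff(S^4)$ does not have the homotopy type of the orthogonal group \cite{Wa}.

For torus actions the natural invariant is equivariant cohomology. Masuda showed that it distinguishes toric manifolds \cite{Ma}. Building on \cite{Ka,HK}, Holm, Kessler, and Tolman answered the first question for compact, connected four-dimensional Hamiltonian $S^1$-manifolds: every isomorphism of their equivariant cohomology algebras is induced by an equivariant diffeomorphism \cite[Theorem~1.1]{HKT}. The purpose of this paper is to answer the second question, and to do so at the level of homotopy types.

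We first fix some terminology. All actions are smooth and effective. An \textbf{algebra isomorphism} is an isomorphism of graded algebras over $H^*_{S^1}(\pt;\Z)$. We write $\Diff^{S^1}(M)$ for the group of equivariant diffeomorphisms of $M$, with the $C^\infty$ topology. An \textbf{equivariant isotopy} is a smooth path of equivariant diffeomorphisms. Our main result is the following Torelli theorem.

\begin{Theorem}\label{thm:torelli}
Let $M$ and $\widetilde M$ be compact, simply connected, four-dimensional Hamiltonian $S^1$-manifolds. Two equivariant diffeomorphisms from $\widetilde M$ to $M$ are equivariantly isotopic if and only if they induce the same map in integral equivariant cohomology. Consequently,
$$\pi_0\Diff^{S^1}(M)\cong \Aut H^*_{S^1}(M;\Z).$$
\end{Theorem}

The surjectivity in the last statement is the theorem of \cite{HKT}; the injectivity is what we prove. It is the $\pi_0$ part of a theorem that needs no symplectic form. Let $\cP(M)\subset\Diff^{S^1}(M)$ be the group of \textbf{pure} diffeomorphisms, that is, those which preserve the orientation and map each fixed component to itself. It has finite index and contains $S^1$ as a central subgroup. When $M$ is simply connected, it is exactly the group that acts trivially on $H^*_{S^1}(M;\Z)$; see Lemma~\ref{lem:pure}.

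In that case the orbit space, with its boundary capped off, is a three-sphere. The orbits that are not free give a \textbf{marking} of this sphere, consisting of
\begin{itemize}
\item a link $L$, with one component for each cycle of isotropy spheres;
\item $n$ points, one for each of the other components of the set of non-free orbits; and
\item a tangent ray at each of the $r$ points whose component contains an isotropy sphere.
\end{itemize}
See Definition~\ref{def:marking}. Let $\cD(M)$ be the group of orientation-preserving diffeomorphisms of $S^3$ that fix every point of $L$, each of the $n$ points, and each of the $r$ rays. Given a manifold $Q$, let $\Conf_{n,r}(Q)$ be the space of ordered $n$-tuples of distinct interior points of $Q$ with tangent rays at the first $r$ of them. The symbol $\hq$ denotes a homotopy quotient.

\begin{Theorem}\label{thm:type}
Let the circle act on a closed, simply connected four-manifold $M$. The topological groups $\cP(M)/S^1$ and $\cD(M)$ are related by a zigzag of homomorphisms that are weak homotopy equivalences. In particular, if there is no cycle of isotropy spheres, then
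$$B\big(\cP(M)/S^1\big)\simeq \Conf_{n,r}(S^3)\hq\SO(4).$$
\end{Theorem}

Thus, in the absence of cycles, the homotopy type of $\cP(M)/S^1$ depends on two integers only. It sees neither the orders of the stabilizers nor the self-intersections of the fixed spheres.

\begin{Corollary}\label{cor:groups}
Let the circle act on a closed, simply connected four-manifold $M$ with no cycle of isotropy spheres. Then:
\begin{enumerate}
\item $\cP(M)$ is connected;
\item $\pi_1\cP(M)$ has rank $1+r+\binom{n-1}{2}$; and
\item if $n\geq4$, then $\pi_*\cP(M)\otimes\Q$ is infinite-dimensional.
\end{enumerate}
\end{Corollary}

For example, (3) applies to the diagonal rotation of $S^2\times S^2$. At the other extreme, for a linear circle action on $S^4$ the group $\cP(S^4)/S^1$ has the homotopy type of $\SO(3)$ or $\SO(2)$. This is what the isometries predict, in contrast with \cite{Wa}.

We also determine what happens when a Hamiltonian $S^1$-manifold is not simply connected. It then has two fixed surfaces of the same positive genus.

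\begin{Theorem}\label{thm:genus}
Let $M$ be a compact, connected, four-dimensional Hamiltonian $S^1$-manifold with a fixed surface $\Sigma$ of genus $g\geq1$. Let $n$ be the number of components of the set of non-free orbits other than the fixed surfaces, and let $r$ of them contain an isotropy sphere. There is a homotopy fiber sequence
$$B\Map(\Sigma,S^1)\longrightarrow B\cP(M)\longrightarrow \Conf_{n,r}(\Sigma\times[0,1])\hq\Diff^+(\Sigma).$$
If $g\geq2$, the kernel of $\pi_0\Diff^{S^1}(M)\to\Aut H^*_{S^1}(M;\Z)$ has a normal series with successive quotients $H^1(\Sigma;\Z)$, $\pi_1(\Sigma)^n$, and the Torelli group of $\Sigma$.
\end{Theorem}

\begin{Remark}
Theorem~\ref{thm:torelli} also fails for general smooth actions (Proposition~\ref{prop:smoothfail}), and it fails if isotopies are required to be symplectic (Proposition~\ref{prop:sympfail}). The latter failure comes from braids. It is an equivariant counterpart of a phenomenon found by Seidel for del Pezzo surfaces \cite{Se}. For centralizers of circle actions in the symplectomorphism groups of rational ruled surfaces, see \cite{CP}.
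\end{Remark}

\begin{Remark}
The idea of studying these actions through their three-dimensional orbit spaces is Fintushel's \cite{Fi}; Theorem~\ref{thm:type} can be read as a version of his classification for families. The deep inputs are Hatcher's proof of the Smale conjecture \cite{Ha} and, for actions that are not Hamiltonian, the Poincar\'e conjecture. The method therefore stops at dimension four. It does not settle any of the rigidity problems in higher dimensions.
\end{Remark}

In Section~\ref{sec:marked} we describe the marked orbit space and collect the results that we quote. In Section~\ref{sec:nbhd} we build standard neighborhoods of the non-free orbits and show that the pure diffeomorphisms can be made standard on them, in families. In Section~\ref{sec:descend} we pass to the orbit space and prove Theorem~\ref{thm:type} and Corollary~\ref{cor:groups}. Section~\ref{sec:torelli} contains the proofs of Theorems~\ref{thm:torelli} and \ref{thm:genus} and the counterexamples.

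\section{Marked orbit spaces}\label{sec:marked}

In this section we describe the non-free orbits and the orbit space. Throughout the paper, $G=S^1$ acts on a closed, connected, oriented four-manifold $M$, and we assume that either $M$ is simply connected or the action is Hamiltonian. ``Equivalence'' means weak homotopy equivalence and ``fibration'' means Serre fibration.

Each fixed component is a surface with normal weight $\pm1$, or a point with two coprime weights. At any other point the stabilizer is a cyclic group $\Z_k$, and it acts on a slice $\R^3$ by rotations. If $k\geq2$, the component of $M^{\Z_k}$ through such a point is either a torus without fixed points or a sphere containing two isolated fixed points. The latter is an \textbf{isotropy sphere}. An isolated fixed point lies on one isotropy sphere for each weight other than $\pm1$.

A \textbf{chain} is a connected component of the set of non-free orbits that contains an isolated fixed point. A chain is \textbf{trivial} if it is a single point, \textbf{closed} if its isotropy spheres form a cycle, and \textbf{open} if they form a non-empty path. The orbit space $M/G$ is a compact, oriented topological three-manifold whose boundary is the union of the fixed surfaces \cite{Fi}. The image of an open chain is an arc, and that of a closed chain is a circle.

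\begin{Lemma}\label{lem:orbit}
Every component of the set of non-free orbits is a fixed surface or a chain. Moreover:
\begin{enumerate}
\item If $M$ is simply connected, the fixed surfaces are spheres, and capping them off turns $M/G$ into $S^3$.
\item Otherwise, there are two fixed surfaces of the same positive genus, there is no closed chain, and $M/G$ is homeomorphic to $\Sigma\times[0,1]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $M$ is simply connected. Since the orbits are connected, so is $M/G$. Its boundary therefore consists of spheres, and (1) follows from the Poincar\'e conjecture.

If $M^{\Z_k}$ contained a torus $F$ without fixed points, its image would be a knot $K\subset S^3$. The linking number with $K$ gives a surjection $\pi_1(M\smallsetminus F)\to\Z$ that sends a meridian of $F$ to $\pm k$. It would descend to a surjection $\pi_1(M)\to\Z_k$, which is impossible.

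In the Hamiltonian case every component of $M^{\Z_k}$ contains a fixed point, and $\pi_1(M)$ is the fundamental group of either extremal fixed component. The moment map is monotone along isotropy spheres, and a non-extremal fixed point has weights of opposite signs. Hence a closed chain must contain both extrema, which are then isolated. For the homeomorphism in (2), see \cite{KT}.
\end{proof}

\begin{Definition}\label{def:marking}
Let $Q$ be $S^3$ in case (1) of Lemma~\ref{lem:orbit}, and $\Sigma\times[0,1]$ in case (2). The \textbf{marking} of $Q$ consists of the link $L$ formed by the images of the closed chains, a point for each fixed sphere and each trivial chain, and a point with a tangent ray for each open chain. We let $\cD=\cD(M)$ be the group of orientation-preserving diffeomorphisms of $Q$ that preserve each boundary component and fix the marking pointwise.
\end{Definition}

Section~\ref{sec:descend} places this marking in a smooth model of $Q$. The positions of the points and rays do not affect $\cD$ up to conjugation.

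We will quote the following facts about diffeomorphism groups.
\begin{enumerate}
\item[(A)] The inclusions $\SO(3)\subset\Diff^+(S^2)$ and $\SO(4)\subset\Diff^+(S^3)$ are equivalences \cite{Sm,Ha}.
\item[(B)] The group of diffeomorphisms of $S^1\times D^2$ fixing the boundary is contractible \cite[Appendix]{Ha}.
\item[(C)] For a closed oriented surface $\Sigma$, the group $\Diff^+(\Sigma)$ is equivalent to the group of orientation-preserving diffeomorphisms of $\Sigma\times[0,1]$ that preserve each end \cite{Ha76,Ha}.
\item[(D)] If $\Sigma$ has genus at least two, the components of $\Diff^+(\Sigma)$ are contractible \cite{EE}.
\end{enumerate}

We also use two standard tools in their equivariant, parametrized, and relative forms; see \cite{Pa} and \cite[Chapter~VI]{Br}. The first is \textbf{isotopy extension}: restricting equivariant embeddings to a compact invariant submanifold is a fibration. The second is \textbf{uniqueness of tubular neighborhoods}: the equivariant embeddings of a tubular neighborhood that preserve its core form a space equivalent to the group of equivariant linear automorphisms of the normal bundle. Here the automorphisms may cover any diffeomorphism of the core. The equivariant versions follow from the usual proofs by averaging vector fields and metrics.

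We conclude the section by identifying the diffeomorphisms that are invisible in cohomology.

\begin{Lemma}\label{lem:pure}
An equivariant diffeomorphism $f$ of $M$ acts trivially on $H^*_G(M;\Z)$ if and only if it is pure and acts trivially on $H^1(M;\Z)$.
\end{Lemma}

\begin{proof}
The algebra $H^*_G(M;\Z)$ is a free module over $H^*_G(\pt;\Z)$ and surjects onto $H^*(M;\Z)$. This holds if $M$ is simply connected because its cohomology is free and of even degree, and in the Hamiltonian case by Morse theory. By localization, it injects into $H^*_G(M^G;\Z)$.

If $f$ acts trivially, then it acts trivially on $H^*(M;\Z)$ and so preserves the orientation. The equivariant Thom class of a fixed component restricts non-trivially to that component and trivially to all others. Hence $f$ preserves each fixed component.

Conversely, suppose that $f$ is pure. The action orients the normal bundle of each fixed surface, so $f$ preserves the orientation of that surface. If the surface has positive genus, its first cohomology is $H^1(M;\Z)$. So if $f$ acts trivially on $H^1(M;\Z)$, it acts trivially on $H^*_G(M^G;\Z)$, and hence on $H^*_G(M;\Z)$.
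\end{proof}

\section{Standard neighborhoods}\label{sec:nbhd}

In this section we attach to each component $C$ of the set of non-free orbits a compact invariant neighborhood $N_C$ and a group $H_C\supset G$ of equivariant diffeomorphisms of $N_C$. The neighborhoods are pairwise disjoint. We then show that a family of pure diffeomorphisms can be deformed so that it acts on $N_C$ through $H_C$.

If $C$ is a fixed surface, $N_C$ is a disc bundle in its Hermitian normal bundle. If $C$ has positive genus, $H_C$ consists of all unitary bundle automorphisms covering orientation-preserving diffeomorphisms of $C$. If $C$ is a sphere, we choose a round metric and a connection of constant curvature. We then let $H_C$ consist of the unitary automorphisms that cover a rotation and preserve the connection, so that $H_C/G=\SO(3)$.

If $C$ is a trivial chain, we choose complex coordinates in which $G$ acts by scalars. We take $N_C$ to be a ball and $H_C=\mathrm U(2)$. Again $H_C/G=\SO(3)$.

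For the remaining chains we need a little preparation. Near an orbit with stabilizer $\Z_k$, a transverse invariant hypersurface is modeled on the solid torus $V=G\times_{\Z_k}D^2$. The equivariant, orientation-preserving, fiberwise isometric automorphisms of $V$ form a two-torus
$$A=(G\times\SO(2))/\Z_k.$$

Let $C$ be a chain with fixed points $p_0,\dots,p_m$ and isotropy spheres $S_1,\dots,S_m$, where $S_i$ joins $p_{i-1}$ to $p_i$. Assume first that $C$ is open. Let $X_0$ be a ball about $p_0$ on which the action is linear. The action extends to the coordinate action of $T=(S^1)^2$.

Suppose that $X_{i-1}$ has been constructed, with its action of $T$. The part of $S_i$ outside $X_{i-1}$ is an invariant disc $D$ centered at $p_i$. Let $X_i$ be the union of $X_{i-1}$ and a tubular neighborhood $D\times D^2$ of $D$, which we call a \textbf{handle}. The action on the handle is linear, so it too extends to a two-torus. The handle is attached along a copy of $V$. By uniqueness of tubular neighborhoods we may assume that both two-tori act on this copy as $A$. Hence the action of $T$ extends to $X_i$. We let $N_C$ be $X_m$, with its corners rounded invariantly, and set $H_C=T$.

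Now assume that $C$ is closed, so that $p_m=p_0$. We construct $X_{m-1}$ in the same way. The part of $S_m$ that remains is an annulus. We obtain $N_C$ by attaching a neighborhood $V\times[0,1]$ of this annulus, which we call the \textbf{tube}. The two ends of the tube give isomorphisms $\iota_0,\iota_1\colon T\to A$, both equal to the identity on $G$. Let $H_C$ be the group of pairs $(a,\gamma)$, where $a\in T$ and $\gamma\colon[0,1]\to A$ is a smooth path that equals $\iota_0(a)$ on $[0,\frac13]$ and $\iota_1(a)$ on $[\frac23,1]$. The pair acts by $a$ on $X_{m-1}$ and by $\gamma(s)$ on $V\times\{s\}$.

Set $N=\bigsqcup_C N_C$ and $H=\prod_C H_C$. For a compact invariant domain $X\subset N$, let $\cE(X)$ be the space of orientation-preserving equivariant embeddings $X\to M$ that map each fixed component contained in $X$ onto itself.

\begin{Lemma}\label{lem:emb}
The inclusion $H\to\cE(N)$ is an equivalence.
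\end{Lemma}

\begin{proof}
We build $N$ in stages $X$. At each stage the construction above gives a group $H(X)\subset\cE(X)$, and we show that this inclusion is an equivalence.

The first stage consists of the disc bundles over the fixed surfaces and one ball for each chain. By uniqueness of tubular neighborhoods, $\cE(X)$ is equivalent to a product of groups of equivariant, orientation-preserving linear automorphisms of normal bundles. We examine the factors in turn.

Over a fixed surface, such automorphisms are complex linear, and they retract onto the unitary ones. If the surface is a sphere, the unitary automorphisms are equivalent to $H_C$, by (A) and because $\Map(S^2,S^1)\simeq S^1$. At a trivial chain the group is $\GL_2(\C)\simeq\mathrm U(2)$. At a point of any other chain, the two weights are coprime and are not both $\pm1$. They therefore have different absolute values, and the group is $(\C^\times)^2\simeq T$. This proves the claim at the first stage.

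Suppose that $X'$ is obtained from $X$ by attaching a handle or a tube. The restriction maps $\cE(X')\to\cE(X)$ and $H(X')\to H(X)$ are fibrations, and the second is a surjective homomorphism. By the five lemma and translation by $H(X')$, it suffices to compare their fibers over the inclusion of $X$.

An embedding in the fiber of $\cE(X')\to\cE(X)$ preserves stabilizers and is the identity on $X$. It therefore maps the core of the handle or tube onto itself. So this fiber is equivalent to the group $\mathcal A$ of equivariant automorphisms of the normal bundle of the core that are the identity over its boundary.

For a handle, the core is a disc $D$. An equivariant diffeomorphism of $D$ has the form $z\mapsto h(|z|^2)z$ with $h$ nowhere zero. Those that fix the boundary form a contractible space: one contracts the argument of $h$, and then interpolates linearly in the radial direction. An automorphism covering the identity is an equivariant map $D\to\GL_2^+(\R)$ that equals the identity on $\partial D$. By polar decomposition, these maps retract onto the rotation-invariant maps $(D,\partial D)\to(\SO(2),1)$, which again form a contractible space. Hence $\mathcal A$ is contractible. Since $H(X')=H(X)$, the two fibers agree.

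For a tube, an element of $\mathcal A$ covers a diffeomorphism of $[0,1]$ fixing the endpoints, and these form a convex set. Polar decomposition then retracts $\mathcal A$ onto the group of based loops in $A$. The fiber of $H(X')\to H(X)$ consists of the based loops that are constant outside $[\frac13,\frac23]$, and its inclusion is an equivalence.
\end{proof}

We call a pure diffeomorphism \textbf{standard} if its restriction to $N$ lies in $H$. The standard diffeomorphisms form a subgroup $\cP^{\st}\subset\cP=\cP(M)$ that contains $G$.

\begin{Proposition}\label{prop:standard}
The inclusions $\cP^{\st}\to\cP$ and $\cP^{\st}/G\to\cP/G$ are equivalences.
\end{Proposition}

\begin{proof}
The restriction map $\cP\to\cE(N)$ is a fibration, and $\cP^{\st}$ is its pullback along the equivalence of Lemma~\ref{lem:emb}. This gives the first claim. The second follows by the five lemma.
\end{proof}

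\section{Standard diffeomorphisms and proof of Theorem \ref{thm:type}}\label{sec:descend}

In this section we give $Q$ a smooth structure in which standard diffeomorphisms descend. We then show that, up to homotopy, the only information lost in descending is a circle-valued function.

Let $M^\circ$ be the closure of $M\smallsetminus N$. It is a principal $G$-bundle over a compact smooth three-manifold $Q^\circ$, whose boundary components are the surfaces $\partial N_C/G$. We fill in each of them with a piece $P_C$. Each piece carries a group $R_C$ that extends the action of $H_C$ on $\partial N_C/G$.

\begin{itemize}
\item If $C$ is a fixed sphere or a trivial chain, then $P_C$ is a round ball and $R_C=\SO(3)$.
\item If $C$ is an open chain, then $N_C/T$ is a disc. The circle $T/G$ acts freely on $N_C/G$, except over an arc in the boundary of this disc, which it fixes. So $N_C/G$ is a ball rotating about an axis. We let $P_C$ be a round ball and $R_C=\SO(2)$.
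\item If $C$ is a closed chain, the same description applies to $X_{m-1}/G$ and to the image of the tube. As $M/G$ is oriented, the two rotations fit together, and $N_C/G$ is a solid torus rotating about its core. We let $P_C=S^1\times D^2$. The group $R_C$ consists of the smooth maps $S^1\to\SO(2)$ that are constant outside the middle third of the tube, acting by rotations of the meridian discs.
\item If $C$ is a fixed surface of positive genus, then $P_C=C\times[0,1]$ and $R_C=\Diff^+(C)$.
\end{itemize}

In each case $H_C\to R_C$ is a surjective fibration. In the first two cases its kernel is $G$. In the third it consists of $G$-valued functions on the core of $P_C$, constant outside the middle third of the tube. In the fourth it consists of all $G$-valued functions on $C$.

We attach $P_C$ by identifying a collar of $\partial N_C/G$ inside $N_C/G$, equivariantly, with a collar of $\partial P_C$. Along a tube we take these collars to be radial. The resulting smooth manifold is homeomorphic to $Q$. Since it has dimension three, it is diffeomorphic to $Q$, and we identify the two. The marking consists of the cores of the solid tori, the centers of the balls, and a ray along the axis of each ball with $R_C=\SO(2)$.

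Let $\cD^{\st}\subset\cD$ be the subgroup that acts on each $P_C$ through $R_C$.

\begin{Lemma}\label{lem:Dst}
The inclusion $\cD^{\st}\to\cD$ is an equivalence.
\end{Lemma}

\begin{proof}
We argue as in Proposition~\ref{prop:standard}. By uniqueness of tubular neighborhoods and collars, the space of embeddings of $\bigsqcup P_C$ that respect the marking is equivalent to a product. Its factors are $\GL_3^+(\R)$ for a point, the stabilizer of a ray in $\GL_3^+(\R)$ for a point with a ray, $\Map(S^1,\GL_2^+(\R))$ for a link component, and $\Diff^+(C)$ for a boundary component. Each factor is equivalent to the corresponding $R_C$.
\end{proof}

A standard diffeomorphism descends to $Q^\circ$ and to the collars, where it acts through the groups $R_C$. It therefore extends over the pieces $P_C$, and we obtain a continuous homomorphism
$$q\colon\cP^{\st}\to\cD^{\st}.$$

\begin{Proposition}\label{prop:descend}
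The homomorphism $q$ is a surjective fibration. Its kernel $\cG$ contains $G$, and $\cG/G$ has contractible components indexed by $H^1(Q;\Z)$.
\end{Proposition}

\begin{proof}
An element of the kernel acts on $M^\circ$ by a function $Q^\circ\to G$, and on $N_C$ by an element of the kernel of $H_C\to R_C$. So $\cG$ is a group of smooth functions $Q\to G$. These functions are required to be constant on the balls and on the lines of each $C\times[0,1]$. On a solid torus they must be constant on the meridian discs, and constant outside the middle third of the tube.

Every class in $H^1(Q;\Z)$ is represented by such a function. This is trivial for $Q=S^3$ and clear for $Q=\Sigma\times[0,1]$. The null-homotopic functions in $\cG$ are the exponentials of the real functions satisfying the same conditions, and the latter form a vector space. This proves the claim about the kernel.

To prove surjectivity, let $\varphi\in\cD^{\st}$. The manifold $Q^\circ$ is obtained from $S^3$ by deleting balls and solid tori, or from $\Sigma\times[0,1]$ by deleting balls and boundary collars. In either case $H^2(Q^\circ;\Z)$ is torsion free, and $H_2(Q^\circ;\Z)$ is generated by the boundary components. Since $\varphi$ preserves each oriented boundary component, it preserves the Euler class of $M^\circ\to Q^\circ$. It therefore lifts to a bundle automorphism $\widetilde\varphi$ over the union of $Q^\circ$ and the collars.

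Choose lifts $h_C\in H_C$ of the restrictions $\varphi|_{P_C}$. Over the collar of $\partial P_C$, the maps $\widetilde\varphi$ and $h_C$ differ by a $G$-valued function $u_C$. We claim that the choices can be made so that every $u_C$ is null-homotopic.

This is automatic if $P_C$ is a ball. If $C$ has positive genus, we multiply $h_C$ by a suitable function on $C$. If there are solid tori, then $Q=S^3$, and by Alexander duality a class in $H^1(Q^\circ;\Z)$ can take arbitrary values on the meridians. After multiplying $\widetilde\varphi$ by a function representing a suitable class, each $u_C$ has degree zero on the meridian. We then multiply $h_C$ by a function on the core to remove the degree along the longitude. This proves the claim.

The functions $u_C$ now extend to a single smooth function $u$ on the union of $Q^\circ$ and the collars. After correcting $\widetilde\varphi$ by $u$, it agrees with $h_C$ over each collar. These maps glue to a standard diffeomorphism lifting $\varphi$.

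The same argument gives the homotopy lifting property. Suppose that $\varphi$ depends on a point of a cube and that a standard lift is given over one face. We extend its restriction to the free part by the covering homotopy theorem, and its restriction to $N_C$ by using the fibration $H_C\to R_C$. The functions $u_C$ are trivial over the given face, so they are null-homotopic relative to that face. The correction by $u$ then leaves the given lift unchanged.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:type}]
Since $H^1(S^3;\Z)=0$, the fibration $\cP^{\st}/G\to\cD^{\st}$ has contractible fiber. By Proposition~\ref{prop:standard} and Lemma~\ref{lem:Dst}, all the maps in
$$\cP/G\longleftarrow\cP^{\st}/G\longrightarrow\cD^{\st}\longrightarrow\cD$$
are equivalences.

Suppose that $L$ is empty. The group $\Diff^+(S^3)$ acts transitively on $\Conf_{n,r}(S^3)$ with stabilizer $\cD$, and the orbit map is a fibration. Hence $B\cD\simeq\Conf_{n,r}(S^3)\hq\Diff^+(S^3)$. By (A), we may replace $\Diff^+(S^3)$ by $\SO(4)$.
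\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
The Euler characteristic of $M$ is positive, so there are fixed points and $n\geq1$. Using the group structure of $S^3$, we have
$$\Conf_{n,r}(S^3)\cong S^3\times\Conf_{n-1,0}(\R^3)\times(S^2)^r.$$
Forgetting the last point of a configuration of $j+1$ points in $\R^3$ is a fibration with a section, and its fiber is equivalent to a wedge of $j$ two-spheres \cite{FN}. So $\Conf_{n,r}(S^3)$ is simply connected, and its second homotopy group is free of rank $r+\binom{n-1}{2}$. If $n\geq4$, its homotopy groups contain those of $S^2\vee S^2$, which are rationally infinite-dimensional.

The group $\SO(4)$ is connected, with $\pi_1=\Z_2$, $\pi_2=0$, and finite-dimensional rational homotopy. Claims (1) and (3) follow from Theorem~\ref{thm:type}. It also follows that $\pi_1(\cP/G)$ has rank $r+\binom{n-1}{2}$.

Finally, choose any component $C$. The map $\pi_1(G)\to\pi_1(H_C)$ is injective because $\pi_2(R_C)=0$. It factors through $\pi_1(\cP^{\st})$, so $\pi_1(G)\to\pi_1(\cP)$ is injective. This gives (2).
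\end{proof}

\section{Proof of Theorem \ref{thm:torelli}}\label{sec:torelli}

Corollary~\ref{cor:groups} settles the case without closed chains. In general the link $L$ can be knotted and can link the other orbits. We begin by showing that the moment map rules this out.

\begin{Lemma}\label{lem:closed}
Let $M$ be a compact, connected, four-dimensional Hamiltonian $S^1$-manifold with a closed chain. Then $L$ is an unknot and $n=0$. Whenever this is the marking, $\cD\simeq\SO(2)$.
\end{Lemma}

\begin{proof}
As we saw in the proof of Lemma~\ref{lem:orbit}, the extrema are isolated, and so all fixed points are isolated. By \cite[Theorem~5.1]{Ka}, the action extends to a toric action of $T=(S^1)^2$. The torus acts freely over the interior of the moment polygon, so the isotropy spheres lie over edges. A cycle of them must therefore be the preimage of the whole boundary, and this contains every non-free orbit. Hence $n=0$. The complement of the chain is the product of $T$ with an open disc, so the complement of $L$ has fundamental group $\Z$. Thus $L$ is an unknot.

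Consider the restriction map $\cD^{\st}\to R_C$, which is a fibration. Since $Q^\circ$ is a solid torus, its fiber is contractible by (B). An element of $\cD^{\st}$ preserves the class of the longitude that bounds in $Q^\circ$. So the image consists of the maps $S^1\to\SO(2)$ of degree zero, and these form a space equivalent to $\SO(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torelli}]
Equivariantly isotopic maps agree in equivariant cohomology. Conversely, suppose that $f_0,f_1\colon\widetilde M\to M$ induce the same map. By Lemma~\ref{lem:pure}, the diffeomorphism $f_1\circ f_0^{-1}$ is pure.

If there is no closed chain, then $\cP(M)$ is connected by Corollary~\ref{cor:groups}. If there is one, it is connected by Theorem~\ref{thm:type} and Lemma~\ref{lem:closed}. Hence $f_0$ and $f_1$ are equivariantly isotopic. In particular, $\pi_0\Diff^{S^1}(M)\to\Aut H^*_{S^1}(M;\Z)$ is injective. It is surjective by \cite[Theorem~1.1]{HKT}.
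\end{proof}

We turn to the three ways in which the theorem can fail.

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Here $Q=\Sigma\times[0,1]$ and $L$ is empty. The inclusion $\cG\to\Map(Q,S^1)\simeq\Map(\Sigma,S^1)$ is an equivalence by Proposition~\ref{prop:descend}. By (C) and the orbit argument in the proof of Theorem~\ref{thm:type},
$$B\cD\simeq\Conf_{n,r}(Q)\hq\Diff^+(\Sigma).$$
The fiber sequence now follows from Propositions~\ref{prop:standard} and \ref{prop:descend} and Lemma~\ref{lem:Dst}.

Assume that $g\geq2$. The diagonals in $Q^n$ have codimension three and the spaces of rays are two-spheres, so $\pi_1\Conf_{n,r}(Q)=\pi_1(\Sigma)^n$. By (D) we obtain exact sequences
$$1\to\pi_1(\Sigma)^n\to\pi_0\cD\to\Mod(\Sigma)\to1
\quad\text{and}\quad
H^1(\Sigma;\Z)\to\pi_0\cP\to\pi_0\cD\to1,$$
where $\Mod(\Sigma)$ is the mapping class group. The composition $H^1(\Sigma;\Z)\to\pi_0\cP^{\st}\to\pi_0H_\Sigma$ is injective, again by (D). So the first map in the second sequence is injective.

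Finally, $H^1(M;\Z)\cong H^1(\Sigma;\Z)$. By Lemma~\ref{lem:pure}, the kernel of the action on $H^*_{S^1}(M;\Z)$ is the preimage in $\pi_0\cP$ of the Torelli subgroup of $\Mod(\Sigma)$.
\end{proof}

\begin{Proposition}\label{prop:smoothfail}
Let the circle act on a closed, simply connected four-manifold $M$. If $L$ is non-empty and $n\geq2$, then infinitely many equivariant isotopy classes act trivially on $H^*_{S^1}(M;\Z)$. Such actions exist.
\end{Proposition}

\begin{proof}
Choose a component $K$ of $L$, and a path $a$ in $S^3\smallsetminus L$ joining two of the marked points. For $\varphi\in\cD$, take the linking number of the cycle $\varphi(a)-a$ with $K$. This integer depends only on the class of $\varphi$ in $\pi_0\cD$. Pushing one endpoint of $a$ repeatedly around a meridian of $K$ produces every integer. So $\pi_0\cD$ is infinite, and the first claim follows from Theorem~\ref{thm:type} and Lemma~\ref{lem:pure}.

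For an example, let the circle act on $\CP^2$ with weights $(0,2,5)$. The coordinate lines form a closed chain. Replace neighborhoods $S^1\times D^3$ of two free orbits by copies of $D^2\times S^2$, with the circle rotating $D^2$. The result is simply connected and has two fixed spheres.
\end{proof}

\begin{Proposition}\label{prop:sympfail}
There is a compact, simply connected, four-dimensional Hamiltonian $S^1$-manifold with infinitely many equivariant symplectomorphisms that are all equivariantly isotopic to the identity, but no two of which are isotopic through equivariant symplectomorphisms.
\end{Proposition}

\begin{proof}
Let the circle rotate the second factor of $\CP^1\times\CP^1$, and fix $k\geq4$. Given $z=(z_1,\dots,z_k)\in\Conf_{k,0}(\CP^1)$, let $M_z$ be the blowup at the points $(z_i,0)$. Choose a smooth family of invariant K\"ahler forms on the manifolds $M_z$, of constant cohomology class, for which all exceptional spheres have the same small area.

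The $k$ isolated fixed points of $M_z$ then lie in one level set of the moment map. This level set meets each fiber of the first projection $M_z\to\CP^1$ in exactly one orbit. Its quotient is therefore identified with $\CP^1$, and the fixed points correspond to the points $z_i$.

A pure equivariant symplectomorphism of $M_z$ preserves the moment map. It thus induces a homeomorphism of $\CP^1$ fixing each $z_i$. The class of this homeomorphism in the pure mapping class group of the $k$-pointed sphere is unchanged by isotopies through equivariant symplectomorphisms.

Now let $\beta$ be a loop in $\Conf_{k,0}(\CP^1)$ based at $z$. By Moser's method, the family is equivariantly symplectically trivial along $\beta$, and its monodromy $f_\beta$ is a pure equivariant symplectomorphism of $M_z$. On the quotients, this trivialization is an isotopy of $\CP^1$ that drags the marked points along $\beta$. Every pure mapping class arises in this way, and there are infinitely many of them because $k\geq4$. On the other hand, every $f_\beta$ is equivariantly isotopic to the identity, by Lemma~\ref{lem:pure} and Theorem~\ref{thm:torelli}.
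\end{proof}

\begin{thebibliography}{HKT}

\bibitem[Br]{Br} G.~E.~Bredon, \textit{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CP]{CP} P.~Chakravarthy and M.~Pinsonnault, \textit{Centralizers of Hamiltonian circle actions on rational ruled surfaces}, arXiv:2202.08255.

\bibitem[EE]{EE} C.~J.~Earle and J.~Eells, \textit{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. \textbf{3} (1969), 19--43.

\bibitem[FN]{FN} E.~Fadell and L.~Neuwirth, \textit{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem[Fi]{Fi} R.~Fintushel, \textit{Circle actions on simply connected $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{230} (1977), 147--171.

\bibitem[Ha1]{Ha76} A.~Hatcher, \textit{Homeomorphisms of sufficiently large $P^2$-irreducible $3$-manifolds}, Topology \textbf{15} (1976), 343--347.

\bibitem[Ha2]{Ha} A.~Hatcher, \textit{A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq\mathrm O(4)$}, Ann. of Math. \textbf{117} (1983), 553--607.

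\bibitem[HK]{HK} T.~Holm and L.~Kessler, \textit{Equivariant cohomology of a complexity-one four-manifold is determined by combinatorial data}, arXiv:1912.05647.

\bibitem[HKT]{HKT} T.~Holm, L.~Kessler, and S.~Tolman, \textit{Equivariant cohomological rigidity for four-dimensional Hamiltonian $S^1$-manifolds}, arXiv:2412.14310.

\bibitem[Ka]{Ka} Y.~Karshon, \textit{Periodic Hamiltonian flows on four dimensional manifolds}, Mem. Amer. Math. Soc. \textbf{141} (1999), no.~672.

\bibitem[KT]{KT} Y.~Karshon and S.~Tolman, \textit{Topology of complexity one quotients}, Pacific J. Math. \textbf{308} (2020), 333--346.

\bibitem[Ma]{Ma} M.~Masuda, \textit{Equivariant cohomology distinguishes toric manifolds}, Adv. Math. \textbf{218} (2008), 2005--2012.

\bibitem[Pa]{Pa} R.~Palais, \textit{Local triviality of the restriction map for embeddings}, Comment. Math. Helv. \textbf{34} (1960), 305--312.

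\bibitem[Ru]{Ru} D.~Ruberman, \textit{An obstruction to smooth isotopy in dimension $4$}, Math. Res. Lett. \textbf{5} (1998), 743--758.

\bibitem[Se]{Se} P.~Seidel, \textit{Lectures on four-dimensional Dehn twists}, in Symplectic $4$-manifolds and algebraic surfaces, Lecture Notes in Math. 1938, Springer, 2008, 231--267.

\bibitem[Sm]{Sm} S.~Smale, \textit{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem[Wa]{Wa} T.~Watanabe, \textit{Some exotic nontrivial elements of the rational homotopy groups of $\mathrm{Diff}(S^4)$}, arXiv:1812.02448.

\end{thebibliography}

\end{document}
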